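\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\proof}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hspace*{\fill}$\square$\smallskip}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\Large\bf The Exact Length Bound in Gleason's Theorem for Generalized Doubly-Even Self-Dual Codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{\baselineskip}
\noindent
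{\bf ABSTRACT}
The complete weight enumerators of generalized doubly-even self-dual codes over $\F_q$, $q=2^f$, generate the invariant ring of a finite Clifford-Weil group. For all sufficiently large $q$ we prove that the greatest length needed is exactly $8(q+1)$ if $f$ is odd and $4(q+1)$ if $f$ is even. We also express the number of generators of each of the highest degrees in terms of the partition function.

\section{Introduction}
By Gleason's theorem \cite{Gle70}, two codes, of lengths 8 and 24, suffice to generate the ring of weight enumerators of binary doubly-even self-dual codes. Nebe, Quebbemann, Rains and Sloane \cite{NQRS} treated the corresponding codes over $\F_q$, $q=2^f$. Their complete weight enumerators generate the invariant ring of a group $G_f$ of order $zq^3(q^2-1)$, where $z=8$ for odd $f$ and $z=4$ for even $f$ (see also \cite{NRS}). For $q=4$ the generators have lengths 4, 8, 12, 20 and 40. For larger $q$ that theorem does not say which lengths are needed, and the Molien series for $q=8$ is given in \cite{NQRS} as evidence that no simple description exists.

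General invariant theory supplies upper bounds. Noether's bound is $|G_f|$, and the reduction lemmas of Schmid \cite{Sch91} lower it to $z(2f+1)(f+1)(q^2-1)$. Further degree bounds for finite groups, based on zero-sum sequences, are found in \cite{CzD} and \cite{HMP}. We know of no published bound for $G_f$ of order smaller than $q^2$.

Here we show (Theorem \ref{main} and Corollary \ref{length}) that for large $q$ the exact answer is $z(q+1)$, and that precisely $\phi(q+1)/2$ codes of this length are needed. More generally we count the generators of every degree above $(1-c)z(q+1)$, for some constant $c>0$. It follows that the ring needs at least $e^{c'\sqrt q}$ generators. Some restriction on $q$ is necessary, as $q=4$ shows; we do not obtain a numerical threshold.

The proof studies linear functionals which annihilate multiples of invariants, that is, essentially the harmonic polynomials of \cite{St64}. Section 4 shows that such a functional, viewed as a polynomial on the unit sphere, attains its maximum near an eigenvector of a cyclic subgroup of order $z(q\pm1)$. Sections 5 and 6 deduce that the generators of high degree correspond to minimal zero-sum sequences in these cyclic groups. The main external tools are Weil's bound for character sums, the polylogarithmic bound for the diameter of $\SL_2(\F_q)$, and a zero-sum theorem of Bovey, Erd\H{o}s and Niven.

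\section{Weight enumerators and generators of the invariant ring}
In this section we fix notation and state the main theorem.

Let $\F:=\F_q$, let $\tau$ be the trace from $\F$ to $\F_2$, and put $\psi(a):=(-1)^{\tau(a)}$. A code $\mathcal C\le\F^{\,n}$ is {\sf doubly-even} if $\sum_i c_i=\sum_{i<j}c_ic_j=0$ for all $c\in\mathcal C$, and $\cwe(\mathcal C):=\sum_{c\in\mathcal C}\prod_i x_{c_i}$. Let $V$ be the Hermitian space with orthonormal basis $(x_a)_{a\in\F}$ and let $S=\bigoplus S_n$ be the polynomial ring on the $x_a$, so that $S_1=V$.

Put $\iota(a):=\sqrt{-1}^{\,\Tr[a]}$, where $[a]$ is the Teichm\"uller lift of $a$. Then $\iota(a^2)=\iota(a)$ and $\iota(a+b)=\iota(a)\iota(b)\psi(ab)$. The {\sf Clifford-Weil group} $G=G_f$ is generated by the unitary maps
$$m_r(x_a)=x_{ar},\quad d_r(x_a)=\iota(ar)x_a\quad(r\in\F^{\,*}),\qquad h(x_a)=q^{-1/2}\sum_b\psi(ab)x_b .$$
(The function used in \cite{NQRS} differs from $\iota$ by an additive character, which does not change the group.) Let $R=\bigoplus R_n$ be the invariant ring of $G$. We use two results from \cite[Sections 3, 4]{NQRS}.
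\begin{itemize}
\item[a)] $R_n$ is spanned by the $\cwe(\mathcal C)$ of the doubly-even self-dual codes of length $n$.
\item[b)] The scalars in $G$ form a group $Z$ of order $z$. Together with the maps $W^0_{(a,b)}:x_y\mapsto\psi(by)x_{y+a}$ they generate an irreducible normal subgroup $N$ with $N/Z\cong\F^{\,2}$. The action on $N/Z$ gives a surjection $G\to\SL_2(\F)$, $g\mapsto\bar g$, with kernel $N$.
\end{itemize}
The number of elements of degree $n$ in any minimal homogeneous generating set of $R$ is
$$\mu_n:=\dim\Big(R_n\Big/\sum_{0<k<n}R_kR_{n-k}\Big).$$
It vanishes unless $z$ divides $n$. Let $\phi$ be Euler's function and $p$ the partition function, with $p(0)=1$ and $p(j)=0$ for $j<0$.

\begin{thm}\label{main}
There are absolute constants $c>0$ and $f_0$ such that, for $f\ge f_0$ and all integers $j\le c(q+1)$, including all negative ones,
$$\mu_{z(q+1-j)}=\tfrac12\phi(q+1)\,p(j)+\tfrac12\phi(q-1)\,p(j-2).$$
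\end{thm}

By a), a minimal generating set can be chosen among the weight enumerators. Since $\log p(j)$ has order $\sqrt j$, we obtain:

\begin{cor}\label{length}
For $f\ge f_0$ the ring $R$ is generated by the complete weight enumerators of doubly-even self-dual codes of length at most $z(q+1)$. A minimal generating set contains exactly $\phi(q+1)/2$ enumerators of length $z(q+1)$, and has at least $e^{c'\sqrt q}$ elements for an absolute constant $c'>0$.
\end{cor}

\begin{rem}
For $q=2$ the value $z(q+1)=24$ is Gleason's. For $q=4$ it is $20$, whereas $\mu_{40}=1$ by \cite{NQRS}. So the corollary does not hold for all $f$.
\end{rem}

If Theorem \ref{main} were false, its formula for $\mu_n$ would fail along a sequence of pairs $(q,n)$ with
\begin{equation}\label{seq}
q\to\infty,\qquad z\mid n,\qquad n\ge(1-o(1))zq .
\end{equation}
From now on we work along a sequence satisfying (\ref{seq}), pass to subsequences freely, and assume that $q$ is large. We put $k_0:=f^2$.

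\section{Tori in the Clifford-Weil groups $G_f$}
In this section we collect the properties of $G$ that the proof requires.

A {\sf torus} is a cyclic subgroup $T\le G$ of order $q+1$ or $q-1$. For $1\ne t\in T$ the matrix $\bar t$ fixes no non-zero vector and has centralizer $\bar T$, and the normalizer of $\bar T$ is dihedral of order $2|T|$. With the Schur-Zassenhaus theorem this gives the following facts. There is one conjugacy class of tori of each order. Every element $t\neq1$ of odd order lies in a unique torus $T$, and its centralizer is the cyclic group
$$C:=Z\times T,\qquad M:=|C|=z(q\pm1).$$
The normalizer $D$ of $T$ contains $C$ with index 2, and the elements of $D\setminus C$ invert $T$ and have their squares in $Z$.

Conjugation by $g\in G$ is monomial on the basis $(W^0_s)$ of ${\rm End}(V)$, so $|\tr g|^2\le|\ker(\bar g+1)|$. The trace vanishes on $N\setminus Z$. Hence $|\tr g|\le\sqrt q$ for $g\notin Z$, and $|\tr t|\le1$ for $1\ne t\in T$.

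\begin{lem}\label{mult}
Each non-trivial character $\chi$ of $T$ occurs exactly once in $V$, and $\tr t=q-|T|$ for $1\ne t\in T$.
\end{lem}

\proof
The multiplicities satisfy $\sum n_\chi=q$ and $\sum n_\chi^2\le(q^2+|T|-1)/|T|$, so $\sum(n_\chi-1)^2\le1$. Thus just one character has $n_\chi\ne1$. It is fixed by $D$, hence trivial.
\eb

For $\chi\ne1$ let $v_\chi$ be a unit eigenvector with character $\chi$. We call $v_\chi$ {\sf special} if $\chi$ is faithful; then $C$ acts faithfully on $\C v_\chi$. The next estimate is an analogue in characteristic 2 of the bounds of Gurevich and Hadani \cite{GH}, and like theirs it rests on a Cayley transform formula.

\begin{prop}\label{weil}
If $\chi\ne1$ and $g\notin C$, then $\ip{gv_\chi}{v_\chi}=O(q^{-1/2})$, with an absolute implied constant.
\end{prop}

\proof
By Lemma \ref{mult} we must show that $\sum_{t\in T}\bar\chi(t)\tr(tg)=O(\sqrt q)$.

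Call $\alpha:\F^{\,2}\to\C^*$ {\sf quadratic} if $\alpha(s+s')=\alpha(s)\alpha(s')\psi(\Sigma(s,s'))$ for a symmetric $\F$-bilinear form $\Sigma$. Every $\Sigma$ occurs, and the quadratic functions are the functions $\iota(\ell(s))\psi(Q(s))$ with $\ell$ a linear and $Q$ a quadratic form. Indeed, if $\ell(s)^2=\Sigma(s,s)$ then $\Sigma+\ell\otimes\ell$ is alternating, hence a polar form, and every character of $\F^{\,2}$ has the shape $\psi(\ell'(s)^2)$.

Choose $\theta$ of trace 1 in the two-dimensional algebra $\F[\bar T]$, and put $B(s,s'):=\det(\theta s,s')$. This form is $\bar T$-invariant, and $B(s,s')+B(s',s)=\det(s,s')$. Multiplying the $W^0_s$ by a quadratic function we obtain representatives $W_s\in N$ with
$$W_sW_{s'}=\psi(B(s,s'))W_{s+s'}.$$
The systems of such representatives form an affine space over $\F_2$, on which the group $T$ of odd order has a fixed point. So we may assume that $tW_st^{-1}=W_{\bar ts}$ for $t\in T$. In general $gW_sg^{-1}=\alpha_g(s)W_{\bar gs}$, where $\alpha_g$ is quadratic with $\Sigma(s,s')=B(s,s')+B(\bar gs,\bar gs')$, and $\alpha_{tg}=\alpha_g$.

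Suppose first that $\bar t\bar g+1$ is singular for all $t\in T$. Then $(\bar t\bar g)^2=1$ for all $t$, so $\bar g$ inverts $\bar T$. Each $\bar t\bar g$ fixes a line $L_t$, and these lines are distinct. The restriction of $\alpha_g$ to $L_t$ is a character whose sum is $|\tr(tg)|^2$. If it were trivial for three values of $t$, then the forms $\ell,Q$ belonging to $\alpha_g$ would vanish on three lines, hence identically. Then $\bar g$ would preserve $B$, and so commute with $\theta$ and with $\bar T$, which is false. Therefore our sum has at most two non-zero terms.

In the remaining case we replace $g$ by some $tg$ and assume that $\bar g+1$ is invertible. Schur's lemma gives
\begin{equation}\label{cayley}
\overline{\tr g}\cdot g=\frac1q\sum_s gW_sg^{-1}W_s^{-1}=\frac1q\sum_s\gamma_g(s)W_s ,
\end{equation}
where $\gamma_g(s)=\alpha_g(s^*)\psi(B(s,s^*))$ and $s^*=(\bar g+1)^{-1}s$. The function $\gamma_g$ is quadratic, and taking traces shows that $|\tr g|=1$.

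For $1\ne t\in T$ the matrix $(\bar t+1)^{-1}$ has trace 1, so it equals $\theta+\lambda$ with $\lambda\in\F$. This is a bijection from $T\setminus\{1\}$ to the set of $\lambda$ with $\det(\theta+\lambda)\ne0$, and $\gamma_t(s)=\psi(\lambda B(s,s))$. Applying (\ref{cayley}) to $t$ and $g$ we find
$$\tr(tg)=\frac{\kappa}{q}\sum_s\gamma_g(s)\,\psi\big((\lambda+1)B(s,s)\big),$$
where $|\kappa|=1$ and $\kappa$ does not depend on $t$. In suitable coordinates the summand is $\iota(rs_1)\psi(as_1^2+bs_1s_2+cs_2^2)$. Here $r$ is constant, $a,b,c$ are polynomials in $\lambda$ of degree at most 1, and $b$ is not constant. If $b\ne0$, summation over $s_2$ forces $s_1^2=c/b^2$, so
$$\tr(tg)=\kappa\,\iota(r^2c/b^2)\,\psi(ac/b^2).$$
The at most two terms with $t=1$ or $b=0$ contribute $O(\sqrt q)$.

As a function of $\lambda$, the product $\iota(r^2c/b^2)\psi(ac/b^2)$ gives the Frobenius values of the Artin-Schreier-Witt character of $\F(\lambda)$ attached to the Witt vector $(r^2c/b^2,ac/b^2)$. Its order divides 4 and its conductor is bounded. Likewise $\bar\chi(t)$ gives the values of a tame character of the Lang covering of the torus, which has odd order and is geometrically non-trivial. The product of the two is therefore geometrically non-trivial. By Weil's theorem (see \cite{Weil}, \cite[Sections 1, 3]{Del}), the sum of such a character of conductor degree $d$ over the unramified rational points has absolute value at most $(d-2)\sqrt q$.
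\eb

\begin{cor}\label{orth}
Let $v$ be a unit eigenvector, with non-trivial character, of a torus other than $T$. Then its projection to an eigenspace of $T$ has squared norm $O(q^{-1/2})$. If $\chi_1$ is faithful and $L=O(\sqrt q)$, its projection to the sum of the eigenspaces for $\chi_0,\chi_0\chi_1,\ldots,\chi_0\chi_1^L$ has squared norm $O(q^{-1/2}\log q)$.
\end{cor}

\proof
The projection is $\sum_{t\in T}c_t\,t$ with $c_1=O(q^{-1/2})$, and $\sum|c_t|$ is $1$ in the first case and $O(\log q)$ in the second. For $t\ne1$ apply Proposition \ref{weil} to $\ip{tv}{v}$.
\eb

Next we use the theorem that every connected Cayley graph of $\SL_2(\F_{q_0})$, $q_0\geq4$ even, has diameter $(\log q_0)^{O(1)}$. This is a case of \cite[Theorem 2]{PS}; for $\SL_2$ it goes back to Helfgott and Dinai.

\begin{lem}\label{short}
There is an integer $\Lambda$ with $\log q\le\Lambda\le(\log q)^{O(1)}$ and the following property. Let $Z\subset X=X^{-1}\subset G$ and $H:=\langle X\rangle$. Then $X^\Lambda$ contains a group $K$ such that $K/[K,K]$ has exponent dividing $16$, and either $K=H$, or $H$ has a subgroup $H_0=K\rtimes T_0$ of index at most $2$ with $T_0$ contained in a torus.
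\end{lem}

\proof
If $X^a$ maps onto $\bar H$, then by Schreier's lemma $H\cap N$ is generated by elements of $X^{2a+1}$. Since $N/Z$ is elementary abelian of rank $2f$, it follows that $H=X^{O(af)}$. So we can take $K=H$ if $\bar H\cong\SL_2(\F_{q_0})$ with $q_0\ge4$, and also if $H$ is a 2-group, when $a=f$ will do. The exponent condition holds because $\bar H$ is perfect in the first case and all 2-subgroups of $G$ have exponent dividing 16.

Otherwise, by Dickson's list of subgroups \cite[II.8.27]{Hup}, $H$ has a subgroup $H_0=K\rtimes\langle t\rangle$ of index at most 2, where $K\supset Z$ is a 2-group and $t\ne1$ has odd order. It is generated by $X_0:=X^3\cap H_0$. An element of $K$ commuting with $t$ modulo $Z$ commutes with $t$, and so lies in $Z$. Hence $x\mapsto[x,t]$ is a bijection of $K/Z$, and $K=Z[H_0,H_0]$. Start with $Z$ and the commutators of elements of $X_0$, and repeatedly adjoin conjugates under $X_0$. The group generated at least doubles at each step until it equals $K$. So $K$ is generated by $K\cap X^{O(f)}$, and the case of 2-groups applies to it.
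\eb

\section{Harmonic functionals}
In this section we locate the maximum of a harmonic functional.

\begin{defn}
A linear functional $\Psi$ on $S_n$ is {\sf harmonic} if it vanishes on $R_kS_{n-k}$ for $k_0\le k\le n-k_0$. We scale a non-zero $\Psi$ so that $|\Psi(x^n)|\le1$ for all unit vectors $x\in V$ and $\Psi(u^n)=1$ for some unit vector $u$, called a {\sf peak} of $\Psi$.
\end{defn}

\begin{thm}\label{peak}
If there is a non-zero harmonic functional on $S_n$, with peak $u$, then $n=(1+o(1))zq$ and $|\ip uv|=1-o(1)$ for some special vector $v$.
\end{thm}

We may assume that $n\le20q$. Otherwise $P\mapsto\Psi(Pu^{n-20q})$ is a non-zero harmonic functional in degree $20q$, which the theorem excludes.

By a theorem of Banach \cite{Ban}, a symmetric multilinear form on a Hilbert space has the same norm as its restriction to the diagonal. In particular $|\Psi(y_1\cdots y_n)|\le\prod\|y_l\|$. For $m=(m_1,\ldots,m_r)$ put $|m|:=\sum m_s$, $y^m:=\prod y_s^{m_s}$ and
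$$\omega(m):=(m_1!\cdots m_r!/|m|!)^{1/2}.$$

\begin{lem}\label{est}
(a) Let $y_1,\ldots,y_r$ be unit vectors whose Gram matrix has norm $\kappa$, and let $\xi$ be a product of $n-|m|$ vectors of norm at most $1$. Then
$$|\Psi(y^m\xi)|\le\kappa^{n/2}(n+1)^{r/2}\omega(m).$$
(b) Let $V$ be the orthogonal sum of $r$ subspaces $E_s$, with projections $\pi_s$. Let $\xi$ be a product of $n-k$ unit vectors, $m_s$ of them in $E_s$, where $|m|=n-k$. Then for all $y_l\in V$
$$|\Psi(\xi y_1\cdots y_k)|\le(n+1)^{r/2}\Big(\frac{\prod m_s!}{n!}\Big)^{1/2}\prod_{l=1}^k\sum_s\sqrt{m_s+k}\,\|\pi_sy_l\| .$$
(c) Let $u=\sum_{s=1}^rc_sy_s$ with orthonormal $y_s$ and $r\log n=o(n)$. Then there is an $m$ with $|m|=n$,
$$|\Psi(y^m)|\ge(n+1)^{-r}\omega(m)\quad\mbox{and}\quad\sum_s\big|m_s/n-|c_s|^2\big|=o(1).$$
\end{lem}

\proof
(a) The coefficient of $\zeta^m$ in $\Psi((\sum\zeta_sy_s)^{|m|}\xi)$ is $\omega(m)^{-2}\Psi(y^m\xi)$. Apply Cauchy's estimate with $|\zeta_s|^2=m_s/|m|$, and note that $\omega(m)^{-2}|\zeta^m|^2\ge(n+1)^{-r}$, this being the largest term of a multinomial distribution.

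(b) For $k=0$, Banach's theorem applied to each $E_s$ in turn reduces this to (a). In general write $y_l=\sum_s\pi_sy_l$, expand, and use $(m_s+a)!\le m_s!\,(m_s+k)^a$ for $a\le k$.

(c) We have $1=\Psi(u^n)\le\sum_m\sqrt{\Pr(m)}\,|\Psi(y^m)|/\omega(m)$, where $\Pr(m)=\omega(m)^{-2}|c^m|^2\le1$ is a multinomial probability. Choose a term which is at least $(n+1)^{-r}$. By (a) it has $\Pr(m)\ge(n+1)^{-3r}=e^{-o(n)}$. Now use the standard bound $\Pr(m)\le\exp(-\frac n2(\sum_s|m_s/n-|c_s|^2|)^2)$.
\eb

\begin{lem}\label{orbit}
Let $y$ be a unit vector with $\gamma:=|\ip yu|$ bounded away from $0$, and let $(\log q)^{-O(1)}\le\epsilon\le\frac12$. Then at least $q^{0.99}$ vectors $y'$ in the orbit $Gy$ satisfy $|\ip{y'}u|>(1-\epsilon)\gamma$.
\end{lem}

\proof
Suppose not. Put $k:=\lceil q^{0.995}\rceil$, $d:=\lceil q^{0.001}\rceil$ and $\rho:=2\sqrt{k/n}$. Lemma \ref{est}(b), for $V=\C u\perp u^\perp$, shows that vectors of norm at most 1 satisfy
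\begin{equation}\label{near}
|\Psi(u^{n-k}y_1\cdots y_k)|\le(n+1)\prod_l\big(|\ip{y_l}u|+\rho\big).
\end{equation}
Modulo the ideal generated by the invariants of degree at least $d\ge k_0$ we have $\prod_{y'\in Gy}(1-\lambda y'^d)\equiv1$. Dividing by $1-\lambda y^d$ and comparing coefficients of $\lambda^a$ gives
$$y^{ad}\equiv(-1)^a\sum(y_1\cdots y_a)^d,$$
where $\{y_1,\ldots,y_a\}$ runs through the $a$-subsets of $Gy\setminus\{y\}$. So for $j\le k$ the power $y^j$ is congruent, up to sign, to a sum of at most $|G|^{k/d}$ products of $j$ vectors $y'\in Gy$. In each product all but at most $d(q^{0.99}+1)$ factors have $|\ip{y'}u|\le(1-\epsilon)\gamma$.

After changing the phase of $y$ we can write $u=\gamma y+w$ with $w\perp y$, so that $\ip wu=1-\gamma^2$. Harmonicity and (\ref{near}) now give
$$|\Psi(u^{n-k}w^{k-j}y^j)|\le e^{O(q^{0.994}\log q)}(1-\gamma^2+\rho)^{k-j}((1-\epsilon)\gamma+\rho)^j .$$
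Multiplying by $\binom kj\gamma^j$ and summing over $j$ we obtain
$$1\le e^{O(q^{0.994}\log q)}(1-\epsilon\gamma^2+2\rho)^k .$$
The right side tends to 0, a contradiction.
\eb

\begin{lem}\label{few}
There is a torus $T$ such that $u$ has distance $o(1)$ from the span of $O(q^{0.02})$ of its eigenvectors $v_\chi$, $\chi\ne1$.
\end{lem}

\proof
We use the metric $\dist(x,y):=(1-|\ip xy|^2)^{1/2}$ on unit vectors modulo scalars, and put $X(\epsilon):=\{g\in G\mid\dist(gu,u)\le\epsilon\}$. These sets are symmetric, contain $Z$, and satisfy $X(\epsilon)X(\epsilon')\subset X(\epsilon+\epsilon')$. As $|G|\le q^6$, one of the numbers $\epsilon=(4\Lambda)^{-i}$, $2\le i\le601$, satisfies $|X(4\Lambda\epsilon)|\le q^{0.01}|X(\epsilon)|$. Put $X:=X(\epsilon)$ and $\delta:=\Lambda\epsilon=o(1)$. Lemma \ref{short} provides a group $K\subset X(\delta)$.

Let $\Pi$ be the average over $g\in K$ of the orthogonal projections to $\C gu$. Then $\Pi\geq0$, $\tr\Pi=1$ and $\ip{\Pi u}u\ge1-\delta^2$. So the largest eigenvalue of $\Pi$ is simple, and a unit eigenvector $y$ for it has $|\ip yu|^2\ge1-2\delta^2$. The group $K$ preserves $\C y$, hence at least $|K|/16$ of its elements fix $y$. If $|\ip{gy}u|>(1-\delta^2)|\ip yu|$, then $\dist(gy,u)\le2\delta$ and so $g\in X(4\delta)$. Lemma \ref{orbit} therefore yields
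$$q^{0.99}|K|/16\le|X(4\delta)|\le q^{0.01}|X| .$$
In particular $K\ne\langle X\rangle$, and we are in the second case of Lemma \ref{short}. Since $|X^2\cap H_0|\ge|X|/2$, the set $Y:=X^2K\cap T_0$ has at least $q^{0.98}/32$ elements. It lies in $X(3\delta)$ and in a torus $T$.

Let $p_\chi$ be the squared norm of the $\chi$-component of $u$, and let $\hat Y(\chi)$ be the mean of $\chi$ on $Y$. Averaging $|\ip{tu}u|^2$ over $Y$ gives $\sum p_\chi p_{\chi'}\hat Y(\chi/\chi')=1-o(1)$. So for some $\chi'$ we have $\sum_\chi p_\chi|\hat Y(\chi/\chi')|=1-o(1)$. The characters with $|\hat Y(\chi/\chi')|\ge\frac12$ thus carry mass $1-o(1)$, and by Parseval's identity there are at most $4|T|/|Y|=O(q^{0.02})$ of them.

It remains to discard the trivial character. It occurs only if $T$ is conjugate to $\{m_r\}$, whose fixed space is spanned by the almost orthogonal vectors $x_0$ and $hx_0$. So it suffices to prove that $\gamma:=\max_{y\in Gx_0}|\ip yu|=o(1)$. Each vector in $Gx_0$ is an eigenvector for the preimage in $N$ of a line in $\F^{\,2}$. Hence it is a multiple of some $x_a$, or all its coordinates have absolute value $q^{-1/2}$. It follows that non-proportional vectors of $Gx_0$ have inner product at most $q^{-1/2}$ in absolute value. Also each line contains at most 8 vectors of $Gx_0$, because $x_0^8$ occurs in the invariant $\cwe(\F\otimes\mathcal H_8)$, where $\mathcal H_8$ is the extended Hamming code. If $s$ of these lines have $|\ip yu|>\gamma/2$, then the norm of their Gram matrix gives $s\gamma^2/4\le1+sq^{-1/2}$. Were $\gamma$ bounded away from 0, $s$ would be bounded, contrary to Lemma \ref{orbit}.
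\eb

\noindent\underline{Proof of Theorem \ref{peak}.}\
Let $I$ be the set of characters from Lemma \ref{few} together with their inverses. Write $u=\sum_{\chi\in I}c_\chi v_\chi+c_0w$, with a unit vector $w$ orthogonal to these $v_\chi$. Lemma \ref{est}(c) gives $m=(m_\chi)_{\chi\in I}$ and $j=n-|m|=o(n)$ with
\begin{equation}\label{big}
|\Psi(v^mw^j)|\ge e^{-o(n)}\omega(m),\qquad\sum_\chi\big|m_\chi/n-|c_\chi|^2\big|=o(1).
\end{equation}
For a decomposition $m=m'+m''$ put $\sigma:=\sum_\chi\min(m'_\chi,m''_\chi)$, so that $\prod\binom{m_\chi}{m'_\chi}\ge2^\sigma$. If $g\notin D$, the Gram matrix of the $v_\chi$ and $gv_\chi$ ($\chi\in I$) has norm $1+o(1)$ by Corollary \ref{orth}. Then Lemma \ref{est}(a) gives
\begin{equation}\label{split}
|\Psi(g(v^{m'})\,v^{m''}w^j)|\le e^{o(n)}2^{-\sigma/2}\omega(m).
\end{equation}
Suppose that $v^{m'}$ is $D$-invariant. If $\sigma\ge k_0$, then $\Psi$ vanishes on the multiples of $\sum_{g\in G/D}g(v^{m'})$. Comparing (\ref{big}) and (\ref{split}) we conclude that $\sigma=o(n)$.

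The monomials $(v_\chi v_{\chi^{-1}})^8$ are $D$-invariant, so this applies to $m'_\chi:=8\lfloor\min(m_\chi,m_{\chi^{-1}})/16\rfloor$. Let $A$ contain, from each pair $\{\chi,\chi^{-1}\}\subset I$, one member with the larger exponent. We have shown that $j':=\sum_{\chi\notin A}m_\chi=o(n)$.

If $m'$ is supported on $A$, then (\ref{split}) holds for $g\in D\setminus C$ too. For in that case $g(v^{m'})v^{m''}$ is, up to a phase, a monomial in the $v_\chi$, and the bound from Lemma \ref{est}(a) has only the additional factor
$$\prod_{\chi\in A}\binom{m'_\chi+m_{\chi^{-1}}}{m_{\chi^{-1}}}^{1/2}\le\binom n{j'}^{1/2}=e^{o(n)}.$$
Summing over $G/C$, we see that $\sigma=o(n)$ whenever $m'$ is supported on $A$ and $v^{m'}$ is $C$-invariant.

Fix a small $\eta>0$. Consider the sequence in the character group $\Z/M\Z$ of $C$ which contains the character of $v_\chi$ exactly $\lfloor(1-\eta)m_\chi\rfloor$ times for each $\chi\in A$. Let $m'$ describe a longest (possibly empty) subsequence with sum zero. Then $\eta|m'|\le\sigma=o(n)$. The remaining sequence has length $l=(1-\eta-o(1))n$ and no non-empty subsequence with sum zero. Hence $l<M$, and as $\eta$ is arbitrary, $n=(1+o(1))M$.

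By \cite{BEN}, such a sequence of length $l>M/2$ contains some term at least $2l-M+1$ times. So some $m_\chi$ is at least $(1-2\eta-o(1))n$. The corresponding term has order greater than $M/2$, which means that $v_\chi$ is special. The theorem now follows from (\ref{big}).
\eb

\section{Rigid monomials}
In this section we determine the space $R_n':=\sum_{k_0\le k\le n-k_0}R_kR_{n-k}$.

Let $v$ be a special vector, with groups $T\le C\le D$ and $M=|C|$. An eigenvector of $C$ in $V$ has {\sf index} $b$ if its character is the $(1+b)$-th power of that of $v$, where we choose $-0.8M<b\le0.2M$. Indices are multiples of $z$. By Lemma \ref{mult}, every multiple $b$ of $z$ with $|b|\le q/2$ is the index of exactly one eigenline. Fix an orthonormal eigenbasis containing $v$. The index of a monomial in this basis is the sum, in $\Z$, of the indices of its factors. Thus a monomial is $C$-invariant if and only if its degree plus its index is divisible by $M$.

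\begin{defn}
A monomial of degree $n$ in this basis is {\sf rigid at $v$} if it has index $M-n$ and the negative indices of its factors add up to more than $-k_0$.
\end{defn}

By (\ref{seq}), the absolute values of the indices in a rigid monomial add up to at most $M-n+2k_0=o(n)$.

\begin{thm}\label{rigid}
An element of $R_n$ lies in $R'_n$ if and only if, for every special vector $v$, all monomials rigid at $v$ have coefficient $0$ in it.
\end{thm}

\proof
A divisor of a rigid monomial has index strictly between $-k_0$ and $M-n+k_0$. If its degree lies in $[k_0,n-k_0]$, it is therefore not $C$-invariant. This proves that the condition is necessary.

Give $S_n$ the usual inner product, for which the monomials in any orthonormal basis are orthogonal. If the condition is not sufficient, some non-zero element of $R_n$ is orthogonal to $R_n'$ and to all rigid monomials. It defines a $G$-invariant functional $\Psi\ne0$ which vanishes on all of these. This $\Psi$ is harmonic, since in $\Psi(ab)$ with $a\in R_k$ we may replace $b$ by its $G$-average. Take $u$ and $v$ from Theorem \ref{peak}; then $n=(1+o(1))M$.

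Let $E_0:=\C v$, and let $E_1,\ldots,E_4$ be spanned by the eigenvectors whose indices satisfy, respectively,
$$-k_0<b<0,\qquad0<b\le\sqrt q,\qquad b>\sqrt q,\qquad b\le-k_0 .$$
Lemma \ref{est}(c) gives unit vectors $w_s\in E_s$ and $P=v^{n_0}w_1^{n_1}\cdots w_4^{n_4}$ with $n_0=n-o(n)$ and
\begin{equation}\label{low}
|\Psi(P)|\ge q^{-O(1)}\Omega,\qquad\Omega:=\omega(n_0,\ldots,n_4)=e^{-o(n)}.
\end{equation}

A {\sf piece} is a convex combination of products of $i$ vectors of norm at most 1, in which all monomials have the same index. Products of pieces are pieces. The circle acts unitarily on $V$, with $\zeta$ multiplying vectors of index $b$ by $\zeta^b$. Taking Fourier components for this action splits $w_s^i$ into $q^{O(1)}$ pieces, built from vectors of $E_s$.

Let $\xi$ be a piece of degree $i$ whose index is congruent to $-k$ modulo $M$, where $k\ge i$ and $k_0\le k\le0.9n$. Then $v^{k-i}\xi$ is $C$-invariant, so for all $P'\in S_{n-k}$
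\begin{equation}\label{rel}
|\Psi(v^{k-i}\xi P')|\le|G|\max_{g\notin C}|\Psi((gv)^{k-i}g(\xi)P')|.
\end{equation}
We estimate the right side in two ways.

(A) Let $k\ge n/100$ and $i\le n-n_0$, and let $\xi'$ be a convex combination of products of $n-n_0-i$ vectors of norm at most 1. Proposition \ref{weil} and Lemma \ref{est}(a), for the two vectors $v$ and $gv$, give
$$|\Psi(v^{n_0}\xi\xi')|\le e^{o(n)}\binom{n_0}{k-i}^{-1/2}\le e^{-n/1000}.$$
So $e^{o(n)}$ such terms are negligible compared with (\ref{low}). This applies in particular to a term $v^{n_0}\xi_1\xi_2\cdots\xi'$ in which the $\xi_l$ are pieces with indices in $(0,0.2M]$ adding up to at least $0.4M$, because some partial product of the $\xi_l$ has index in $[0.4M,0.6M]$.

(B) Let $k\le n/100$, let $\xi$ be one of the pieces of $w_s^i$ with $i\le n_s$, and let $P_\xi$ be obtained from $P$ by replacing $w_s^i$ by $\xi$. Put $\nu:=\max_{g\notin C}\sum_{l=0}^4\sqrt{n_l+k}\,\|\pi_lgv\|$. Since $(n_0-k+i)!\le n_0!\,(n/2)^{-(k-i)}$, Lemma \ref{est}(b) and (\ref{rel}) give
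\begin{equation}\label{B}
|\Psi(P_\xi)|\le q^{O(1)}\,\Omega\,(2\nu^2/n)^{(k-i)/2}(25n)^{i/2}.
\end{equation}
By Proposition \ref{weil}, $\nu\le O(1)+4\sqrt{n/100+o(n)}$, so $2\nu^2/n\le1/3$.

We now contradict (\ref{low}) in three steps.

First, $n_4=0$. Otherwise split one factor $w_4$ into pieces. Each has index $-k$ with $k_0\le k<0.8M$. By (A) and (B) with $i=1$ we get $|\Psi(P)|\le q^{O(1)}3^{-k_0/2}\Omega$, which is impossible as $k_0=f^2$.

Secondly, $n_3<M/\sqrt q$. Otherwise split each of $\lceil M/\sqrt q\rceil$ factors $w_3$ into pieces. This gives $q^{O(\sqrt q)}=e^{o(n)}$ terms, and (A) applies to all of them.

It follows that $\nu^2=O(\sqrt q\log q)$ for $k\le k_0^2$. For $g\notin D$ the projection of $gv$ to $E_0+E_1+E_2$ is bounded by Corollary \ref{orth}. For $g\in D\setminus C$ it vanishes, since the index of $gv$ is divisible by 4 and congruent to $-2$ modulo $|T|$.

Thirdly, put $i:=\min(n_1,k_0)$ and split $w_1^i$ into pieces $\xi$, of indices $-k$ with $4i\le k\le k_0^2$. If $k\ge k_0$, then (\ref{B}) gives
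$$|\Psi(P_\xi)|\le q^{O(1)}\,\Omega\,O(\log q)^kq^{-(k-i)/4+i/2}\le q^{O(1)}\,\Omega\,O(\log q)^kq^{-k/16},$$
which is negligible. If $k<k_0$, then $i=n_1$. In this case cut $w_2^{n_2}$ into $O(\sqrt q)$ blocks of at most $\sqrt q/2$ factors, cut $w_3^{n_3}$ into single factors, and split each of these into pieces. All these pieces have indices in $(0,0.2M]$, and $P_\xi$ becomes a sum of $e^{o(n)}$ terms. Those in which the positive indices add up to at least $0.4M$ are negligible by (A). In each of the others, degree plus index lies strictly between 0 and $2M$. If it equals $M$, the term is a combination of rigid monomials. If not, $C$ acts on the term by a non-trivial character. In both cases $\Psi$ vanishes on it. This contradicts (\ref{low}).
\eb

\section{Counting the generators}
The invariants of degree less than $k_0$ have not been used so far. They account for the rigid monomials which have a factor of negative index.

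The {\sf order} of a form at a special vector $v$ is the least number of factors other than $v$ in a monomial that occurs in it. This is its order of vanishing at the point $\ip{\cdot}{v}$ of $V^*$.

\begin{lem}\label{grad}
Let $v$ be special, let $0<k<k_0$ be a multiple of $z$, and let $v'$ be the basis vector of index $-k$. Then some element of $R_k$ equals $v^{k-1}v'$ plus terms of order at least $2$ at $v$.
\end{lem}

\proof
The only $C$-invariant monomial of degree $k$ and order at most 1 is $U:=v^{k-1}v'$. So we need an invariant of degree $k$ and order at most 1.

Let $k\ge12$. The coefficient of $U$ in $gU$ is 1 for $g\in C$, and it always has absolute value at most $k|\ip{gv}v|^{k-2}$. Since $|G|=O(q^5)$, Proposition \ref{weil} shows that $U$ has coefficient $M+O(1)\ne0$ in $\sum_{g\in G}gU$.

For $k=8$ take the code $\F\otimes\mathcal H_8$. For $k=4$, which occurs only if $f$ is even, take the code spanned by $(1,1,1,1)$ and $(0,1,\varrho,\varrho^2)$, where $\varrho\in\F^{\,*}$ has order 3. These codes are doubly-even and self-dual. Each has an automorphism which is a cycle of prime length $k-1$ and fixes only the constant words. Hence its complete weight enumerator is congruent to $\sum_ax_a^k$ modulo $k-1$. The partial derivatives are congruent to the $x_a^{k-1}$, so their resultant is not zero. Thus the enumerator vanishes to order 2 at no non-zero point.
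\eb

\noindent\underline{Proof of Theorem \ref{main}.}\
By Proposition \ref{weil} the stabilizer of a special line is its group $C$. So two special lines of the same torus $T$ are $G$-conjugate only if they are $D$-conjugate, and the class of $T$ gives $\phi(|T|)/2$ orbits of special lines. Choose a special vector for each orbit, and let $\mathcal U$ be the set of monomials rigid at the chosen vectors. By Theorem \ref{rigid}, taking coefficients gives an injection
$$R_n/R_n'\longrightarrow\C^{\,\mathcal U}.$$

Let $r=o(n)$ be an integer exceeding the orders of all members of $\mathcal U$, and let $U\in\mathcal U$ be rigid at $v$. There are $O(q^5)$ special lines, and by Corollary \ref{orth} unit vectors on distinct ones have inner product $O(q^{-1/4})$. Their 32nd powers therefore have a diagonally dominant Gram matrix and are linearly independent. So there is an $F\in S_{32}$ which equals $v^{32}$ plus terms of positive order at $v$, and has positive order at every special vector outside $\C v$.

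If $U$ has a factor $v'$ of negative index $-k$, write $U=v^{k-1}v'U'$ and let $P_0\in R_k$ be given by Lemma \ref{grad}. Otherwise put $U':=U$ and $P_0:=1$. In both cases $U'$ is $C$-invariant and divisible by $v^{32r}$. Define
$$P_U:=P_0\cdot\frac1M\sum_{g\in G}g\big(F^r\,U'/v^{32r}\big)\in R_n .$$
At $v$ this equals $U$ plus terms of higher order, and at the other chosen vectors it has order at least $r$. Hence the images of the $P_U$ form a unitriangular basis of $\C^{\,\mathcal U}$.

Let $\mathcal U^+$ consist of the $U\in\mathcal U$ with no factor of negative index. For a proper divisor of such a $U$, degree plus index lies strictly between 0 and $M$. So $U$ does not occur in any product of two invariants of positive degree. On the other hand $P_U$ is such a product for each $U\notin\mathcal U^+$. Therefore $\mu_n=|\mathcal U^+|$.

The members of $\mathcal U^+$ at $v$ correspond, through the indices of their factors, to the partitions of $(M-n)/z$. For $n=z(q+1-j)$ this number is $j$ if $|T|=q+1$ and $j-2$ if $|T|=q-1$. This proves the formula along every sequence (\ref{seq}), and hence the theorem.
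\eb

\end{document}
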